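\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cl}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathcal{L}^{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Steady solitons with one cylindrical neck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53E20}
\keywords{steady Ricci soliton, cylindrical end, \L ojasiewicz--Simon inequality, cigar soliton}

\begin{document}

\begin{abstract}
We prove that a complete non-Ricci flat gradient steady Ricci soliton is asymptotically cylindrical as soon as one large ball in it is Gromov--Hausdorff close to a smooth cylinder of the same dimension with closed cross-section. Neither curvature decay nor properness of the potential is assumed. The convergence is always at least polynomial, and its rate is exactly $e^{-r}$ unless the limiting cross-section can be approximated by metrics of positive scalar curvature. We also show that if the Ricci curvature is nonnegative and the scalar curvature is integrable, then the soliton is a quotient of the product of the cigar with a Ricci flat manifold.
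\end{abstract}

\maketitle

\section{Introduction}

A \textit{gradient steady Ricci soliton} is a Riemannian manifold $(M^n,g)$ with a smooth function $f$ solving
\begin{equation}
\Ric+\Hess f=0 .
\end{equation}
These solitons generate eternal Ricci flows and model Type II singularities \cite{H95}. In this paper, a \textit{soliton} is a complete, connected, non-Ricci flat gradient steady Ricci soliton of dimension $n\geq3$, scaled so that
\begin{equation}\label{normal}
R+|\nabla f|^2=1,
\end{equation}
where $R$ is the scalar curvature. We put $F:=-f$ and $r:=d(p,\cdot)$ for a fixed $p\in M$.

\vskip0.2cm
The product of the cigar with a closed Ricci flat manifold has a cylindrical end, and so do the K\"ahler solitons built by Sch\"afer on crepant resolutions \cite{S21}. Several results aim at recognizing this class from the decay of curvature. Munteanu--Sung--Wang \cite{MSW19}, Chan \cite{C19a} and Chan--Zhu \cite{CZ21} derived exponential decay from weaker decay of the full curvature tensor, a hypothesis which excludes non-flat cross-sections. Chan and Hsiao \cite{CH25} obtained a cylindrical end when $f$ is proper and $|{\Ric}|=O(r^{-1-\epsilon})$. The strongest result we know is due to Hsiao \cite[Theorem 2]{Hs26}, whose hypotheses are:
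\begin{itemize}
\item[\textbf{(A0)}] $F\to+\infty$ at infinity;
\item[\textbf{(A1)}] $|{\Ric}|=O(h(r))$ for an eventually non-increasing $h\in\Lone([1,\infty))$.
\end{itemize}
The conclusion is that $\Rm$ is bounded and the end converges smoothly to a Ricci flat cylinder at the rate $\int_r^\infty h$.

\vskip0.2cm
Our main theorem replaces both hypotheses by a condition on a single ball.

\begin{df}
Let $(N^{n-1},g_N)$ be a closed connected smooth Riemannian manifold. An \textit{$(\epsilon,N)$-neck} in $M^n$ is a ball $B(x,\epsilon^{-1})$ whose pointed Gromov--Hausdorff distance to a ball of the same radius in $\R\times N$ is less than $\epsilon$.
\end{df}

\begin{thm}\label{thm-neck}
For every $(N^{n-1},g_N)$ as above there are $\epsilon,\beta>0$ such that every soliton $(M^n,g,f)$ containing an $(\epsilon,N)$-neck has the following properties.
\begin{enumerate}
\item[(a)] $F-r$ and $\Rm$ are bounded, and
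\begin{equation}\label{poly}
R=O(r^{-1-2\beta}),\qquad \int_{\{F\geq t\}}|{\Ric}|=O(t^{-\beta})\quad\text{as }t\to\infty .
\end{equation}
\item[(b)] There are a Ricci flat metric $g_\infty$ on $N$ and a diffeomorphism $\Phi:[t_0,\infty)\times N\to\{F\geq t_0\}$, with $F\circ\Phi=t$ and $\partial_t\Phi=\nabla F/|\nabla F|^2$, such that $\bar g:=dt^2+g_\infty$ satisfies
\begin{equation}\label{rate}
\sup_{\{t\}\times N}|\nabla_{\bar g}^k(\Phi^*g-\bar g)|\leq C_k\int_{\{F\geq t-1\}}|{\Ric}|
\end{equation}
for all $k\geq0$ and $t\geq t_0$.
\end{enumerate}
\end{thm}

This leads to several characterizations of the solitons with a cylindrical end.

\begin{cl}\label{cl-equiv}
For a soliton the following are equivalent.
\begin{enumerate}
\item \textbf{(A0)} holds and $\int^\infty\max_{\{F=t\}}|{\Ric}|\,dt<\infty$.
\item $\inj(M)>0$ and $\liminf_{\rho\to\infty}\rho^{-1}\vol B(p,\rho)<\infty$.
\item $\inj(M)>0$ and $R\in\Lone(M)$.
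\item For one sequence $x_i\in M$, the spaces $(M,g,x_i)$ converge in the pointed Gromov--Hausdorff sense to $\R\times N$, where $N$ is a closed smooth Riemannian $(n-1)$-manifold.
\item The conclusions of Theorem \ref{thm-neck} hold for some $N$ and $\beta$.
\end{enumerate}
\end{cl}

Since $r\geq F-F(p)$, condition (1) follows from \textbf{(A0)} and \textbf{(A1)}. In that case the right-hand side of \eqref{rate} is $O(\int_{t-C}^\infty h)$, which is Hsiao's rate up to a bounded shift. By \eqref{poly} it is also $O(t^{-\beta})$, however slowly $\int_t^\infty h$ tends to zero. When $h$ decays fast enough, for instance exponentially, \textbf{(A0)} is automatic.

\begin{cl}\label{cl-proper}
A soliton with $R=o(r^{1-n})$ satisfies \textbf{(A0)}. In particular, the conclusions of Theorem \ref{thm-neck} hold whenever $|{\Ric}|=o(r^{1-n})$.
\end{cl}

We next determine the exact rate. We write $\Delta_L\kappa=\Delta\kappa+2\Rm(\kappa)$ for the Lichnerowicz Laplacian of a Ricci flat metric, where $\Rm(\kappa)_{ij}=R_{ikjl}\kappa_{kl}$.

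\begin{thm}\label{thm-exp}
In the setting of Theorem \ref{thm-neck}, suppose that $g_\infty$ is not a $\mathcal C^\infty$-limit of metrics of positive scalar curvature. Then for some $\delta>0$, with all derivatives,
\begin{equation}\label{expansion}
\begin{aligned}
\Phi^*\Ric&=e^{-t}(a\,dt^2+\kappa)+O(e^{-(1+\delta)t}),\\
\Phi^*g&=\bar g+2e^{-t}(a\,dt^2-\kappa)+O(e^{-(1+\delta)t}).
\end{aligned}
\end{equation}
Here $\kappa$ is a symmetric $2$-tensor on $(N,g_\infty)$ with $\Delta_L\kappa=0$, and
\[
\tr\kappa=a=\frac1{\vol(N,g_\infty)}\int_M|{\Ric}|^2e^{F}\in(0,\infty).
\]
The hypothesis holds if the universal cover of $(N,g_\infty)$ carries a nonzero parallel spinor. In particular it always holds if $n\leq4$.
\end{thm}

As far as we know, every known closed Ricci flat manifold has such a spinor. For all these cross-sections, \textbf{(A0)} and \textbf{(A1)} therefore force $C^{-1}e^{-r}\leq|{\Ric}|\leq Ce^{-r}$. The rate $e^{-r}$ was obtained in \cite[Corollary 5]{Hs26} under a Dini condition together with $|{\Rm}|\to0$, and in \cite{CH25} under the additional pinching $|{\Ric}|\leq CR$.

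\vskip0.2cm
Sch\"afer's examples show that these solitons need not be locally products. With nonnegative Ricci curvature they are.

\begin{thm}\label{thm-rigid}
Let $(M^n,g,f)$ be a soliton with $\Ric\geq0$. Suppose that $R\in\Lone(M)$ or that $\limsup_{r\to\infty}rR<\frac12$. Then the universal cover of $M$ is the Riemannian product of the cigar and the universal cover of a closed Ricci flat manifold.
\end{thm}

Since \textbf{(A1)} implies $rR\to0$, this classifies the solitons with $\Ric\geq0$ and \textbf{(A1)}. For nonnegative \textit{sectional} curvature, results of this type are due to Deruelle \cite{D12}, Catino--Mastrolia--Monticelli \cite{CMM16} and Munteanu--Sung--Wang \cite{MSW19}. For \textit{K\"ahler} solitons with $\Ric\geq0$ they are due to Chan \cite{C19b}. In both settings one has the pointwise inequality $2|{\Ric}|^2\leq R^2$, which does not follow algebraically from $\Ric\geq0$. We replace it by a maximum principle for $Re^F$.

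\begin{rmk}
In those two settings it suffices that $\liminf\rho^{-1}\int_{B(p,\rho)}R=0$ or $\limsup rR<1$, see \cite{CMM16,C19b}. We do not reach these thresholds under $\Ric\geq0$ alone. We also leave open whether \textbf{(A1)} by itself implies \textbf{(A0)}, and whether the hypothesis of Theorem \ref{thm-exp} can fail.
\end{rmk}

The proof of Theorem \ref{thm-neck} follows the scheme of Simon \cite{S83} and Colding--Minicozzi \cite{CM14}. Its closest precedent is the work of Yan--Zhu \cite{YZ26} on Ricci flat manifolds of linear volume growth. They use integrals over the level sets of a harmonic function, whose existence they assume, in the way we use the level sets of $F$. The \L ojasiewicz--Simon inequality we need is that of Haslhofer--M\"uller \cite{HM14}.

\vskip0.2cm
Section \ref{sec-prelim} collects estimates valid on every soliton. Section \ref{sec-prop} shows that an almost cylindrical region propagates to infinity. Theorems \ref{thm-neck} and \ref{thm-exp} and the corollaries are proved in Section \ref{sec-main}, and Theorem \ref{thm-rigid} in Section \ref{sec-rigid}.

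\section{Preliminaries on steady Ricci solitons}\label{sec-prelim}

The operator $L:=\Delta+\nabla_{\nabla F}$ is symmetric with respect to $e^FdV$. We denote by $\varphi_s$ the flow of $\nabla F$, and put $\nu:=\nabla F/|\nabla F|$ where $\nabla F\neq0$.

\begin{lm}[\cite{H95,C09}]
A soliton is noncompact and satisfies $0<R\leq1$ and
\begin{gather}
\Hess F=\Ric,\qquad \Delta F=R,\qquad LF=1,\qquad\nabla R=-2\Ric(\nabla F),\label{id1}\\
LR=-2|{\Ric}|^2,\qquad L\Ric=-2\Rm(\Ric),\label{id2}\\
\Rm(X,Y)\nabla F=(\nabla_X\Ric)(Y)-(\nabla_Y\Ric)(X).\label{id3}
\end{gather}
\end{lm}

\begin{lm}\label{lm-bound}
A soliton has one end, and every closed connected embedded hypersurface $\Sigma$ in it bounds a compact domain.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-bound}]
The first statement is a theorem of Munteanu--Wang \cite{MW11}. If $M\setminus\Sigma$ were connected, we could cut $M$ along $\Sigma$ and glue two copies crosswise. The result would be a connected double cover, hence a soliton, with at least two ends. So $\Sigma$ separates, and one side is bounded.
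\end{proof}

Let $d=d(x,\cdot)$. As $\Ric+\Hess f=0$ and $|\nabla f|\leq1$, the comparison theorem of Wei--Wylie \cite[Theorem 1.1]{WW09} gives
\begin{equation}\label{lap}
Ld\leq\frac{n-1}{d}+1,\qquad\text{hence}\qquad\Delta d\leq\frac{n-1}d+2,
\end{equation}
away from the cut locus and in the sense of distributions. Thus $\vol B(x,\rho)\leq C(n,\rho)$. The proof of the segment inequality \cite[Theorem 2.11]{CC96} uses only the resulting comparison of volume elements. So, for $\psi\geq0$,
\begin{equation}\label{segment}
\int_{B(x,\rho)}\int_{B(x,\rho)}\Big(\int_{\gamma_{yz}}\psi\Big)dy\,dz\leq C(n,\rho)\int_{B(x,2\rho)}\psi ,
\end{equation}
where $\gamma_{yz}$ is a minimizing geodesic from $y$ to $z$.

\begin{lm}\label{lm-harnack}
On a soliton, for all $x\in M$ and $\rho>0$,
\begin{equation}\label{harnack}
\int_{B(x,\rho)}\big(R+|{\Ric}|^2\big)\leq C(n,\rho)R(x).
\end{equation}
Moreover, there is $C>0$ such that $R\geq C^{-1}r^{1-n}e^{-r-F}$ on $\{r\geq2\}$.
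\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-harnack}]
For $D>0$ let $G(s)=\int_s^\infty(1-\sigma/D)_+\,\sigma^{1-n}e^{-\sigma}d\sigma$. Since $G'\leq0$, \eqref{lap} gives
\[
L\,G(d)\geq D^{-1}d^{1-n}e^{-d}\,\mathbf 1_{\{d<D\}}-n\omega_n\delta_x
\]
as distributions, where $\omega_n$ is the volume of the Euclidean unit ball. We pair this with $Re^{F-F(x)}$ and use \eqref{id2}:
\[
\int_{B(x,D)}\Big(2|{\Ric}|^2G(d)+D^{-1}R\,d^{1-n}e^{-d}\Big)e^{F-F(x)}\leq n\omega_nR(x).
\]
The choice $D=2\rho$ gives \eqref{harnack}. For the second statement, keep only the first term, integrate only over $B(p,1)$, and let $D\to\infty$.
\end{proof}

The next lemma needs no bound on $\Ric$. It rests on a conformal change used by Z. Zhang \cite{Z10} for shrinking solitons.

\begin{lm}\label{lm-reg}
There are $\epsilon_0,\rho_0,c_0\in(0,1)$ depending only on $n$ with the following property. Let $B(y,\rho)$ be a ball in a soliton with $\rho\leq\rho_0$. Suppose that $\vol B(y,\rho)\geq(1-\epsilon_0)\omega_n\rho^n$, or that $B(y,\rho)$ is within Gromov--Hausdorff distance $\epsilon_0\rho$ of the Euclidean $\rho$-ball. Then $\inj(y)\geq c_0\rho$, and $|\nabla^k{\Rm}|\leq C(n,k)\rho^{-2-k}$ on $B(y,c_0\rho)$ for all $k\geq0$.
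\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-reg}]
Normalize $F(y)=0$ and let $\tilde g=e^{2F/(n-2)}g$. By \eqref{normal} and \eqref{id1},
\begin{equation}\label{conformal}
\Ric_{\tilde g}=\frac{dF\otimes dF-e^{-2F/(n-2)}\tilde g}{n-2},\qquad\Delta_{\tilde g}F=e^{-2F/(n-2)} .
\end{equation}
On $B(y,2\rho)$ we have $|F|\leq2\rho$, so $\tilde g=(1+O(\rho))g$ and $|{\Ric_{\tilde g}}|\leq C(n)$ there. If $\rho_0$ and $\epsilon_0$ are small, a unit ball of $\rho^{-2}\tilde g$ therefore has small Ricci curvature and almost Euclidean volume. Under the second hypothesis this uses volume convergence \cite{C97}. Anderson's theorem \cite{A90} now provides harmonic coordinates of a definite size in which $\rho^{-2}\tilde g$ is controlled in $\mathcal C^{1,\alpha}$. In these coordinates \eqref{conformal} is an elliptic system. Applying Schauder estimates alternately to $F$ and $\tilde g$ bounds all their derivatives, and hence those of $\rho^{-2}g$.
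\end{proof}

Where the conclusion of Lemma \ref{lm-reg} holds, we speak of \textit{bounded geometry}. On a ball $B(z,c)$ of bounded geometry, interior estimates for \eqref{id2} give
\begin{equation}\label{interior}
|\nabla^k{\Ric}|(z)\leq C_k\int_{B(z,c)}|{\Ric}|,\qquad R(z)\leq C\int_{B(z,c)}\big(R+|{\Ric}|^2\big).
\end{equation}

Finally, for a metric $\gamma$ on a closed manifold, Perelman's functional $\lambda(\gamma)$ is the lowest eigenvalue of $-4\Delta_\gamma+R_\gamma$. Write its positive $\mathcal L^2$-normalized eigenfunction as $e^{-\phi/2}$. Haslhofer and M\"uller \cite{HM14} proved that every closed Ricci flat metric has a $\mathcal C^{2,\alpha}$-neighborhood on which
\begin{equation}\label{HM}
|\lambda(\gamma)|^{1-\theta}\leq\|{\Ric_\gamma}+\Hess_\gamma\phi\|_{\mathcal L^2(e^{-\phi}dV_\gamma)}
\end{equation}
for some $\theta\in(0,\frac12]$. We use the following consequence.

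\begin{lm}\label{lm-loj}
Let $(N,g_N)$ be closed, connected and Ricci flat. There are $\eta,C>0$ and $\theta\in(0,\frac12)$ such that $\|\gamma-g_N\|_{\mathcal C^3}\leq\eta$ implies
\[
\int_NR_\gamma\,dV_\gamma\leq C\|{\Ric_\gamma}\|_\infty^{1/(1-\theta)} .
\]
If in addition $\lambda(\gamma)\leq0$, this holds with $\theta=\frac12$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-loj}]
Put $s=\|{\Ric_\gamma}\|_\infty$, which is small if $\eta$ is. Let $w$ be the multiple of $e^{-\phi/2}$ with average $1$. We have $4\Delta w=(R_\gamma-\lambda)w$ and $|\lambda|\leq Cs$. Hence $\|w-1\|_{\mathcal W^{2,2n}}\leq Cs\|w\|_{\mathcal L^{2n}}$, and so $\|w-1\|_{\mathcal W^{2,2n}}\leq Cs$. In particular $\|w-1\|_{\mathcal C^1}\leq Cs$. It follows that the right-hand side of \eqref{HM} is at most $Cs$. Integrating the equation for $w$ gives
\[
\int_NR_\gamma=\lambda\vol(N,\gamma)+\int_NR_\gamma(1-w)\leq\lambda\vol(N,\gamma)+Cs^2 .
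\]
Both statements follow. As $s\leq1$, we may decrease $\theta$ to make it less than $\frac12$.
\end{proof}

\section{Propagation of a cylindrical region}\label{sec-prop}

A \textit{collar} over an interval $I$ is an embedding $\Phi:I\times N\to\{\nabla F\neq0\}$ with $F\circ\Phi=t$ and $\partial_t\Phi=\nabla F/|\nabla F|^2$. Write $\Sigma_t=\Phi(\{t\}\times N)$. The second fundamental form of $\Sigma_t$ is $|\nabla F|^{-1}\Ric|_{T\Sigma_t}$, and
\begin{equation}\label{collar}
\Phi^*g=\frac{dt^2}{1-R}+g_t,\qquad\partial_tg_t=\frac{2}{1-R}\Ric|_{T\Sigma_t}.
\end{equation}
We call the collar \textit{$\eta$-good} if $R\leq\eta$ on its image and $\|g_t-g_N\|_{\mathcal C^3(g_N)}\leq\eta$ for all $t\in I$.

Elliptic estimates on the last slice of a good collar require control slightly beyond it. We obtain this by transporting volume along $\nabla F$. The use of the segment inequality to control distances along a gradient flow comes from \cite{CC96,CN12}.

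\begin{lm}\label{lm-beyond}
Given $(N,g_N)$, there are $\eta>0$ and $\rho\in(0,\rho_0]$ such that for every $\eta$-good collar over $[t-1,t]$ in a soliton and every $y\in\Sigma_t$,
\[
\vol B(y,\rho)\geq(1-\epsilon_0)\omega_n\rho^n .
\]
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-beyond}]
Choose $\rho\leq\min\{\rho_0,\frac14\}$ and $\tau\in(0,\rho/5)$ so that every ball of radius $\rho-4\tau$ in $\R\times N$ has volume at least $(1-\epsilon_0/2)\omega_n\rho^n$. We may assume $t=0$ and $y=\Phi(0,z)$. Below, $o(1)$ denotes quantities that tend to zero as $\eta\to0$, uniformly in the soliton and in $y$. In particular $\Phi^*g=dt^2+g_N+o(1)$.

For $s\geq0$, the map $\varphi_s$ moves points by at most $s$, and its Jacobian is at least $1$ because $\Delta F>0$. By the first variation formula, the derivative of $s\mapsto d(\varphi_sx,\varphi_sx')$ is at most the integral of $|{\Hess F}|=|{\Ric}|$ along a minimizing geodesic between the two points. Put $\varphi=\varphi_{1/2}$. Integrating in $s$, changing variables, and using \eqref{segment} and \eqref{harnack}, we get
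\begin{equation}\label{distortion}
\begin{aligned}
\int_{B(y,1)}\int_{B(y,1)}\big(d(\varphi x,\varphi x')-d(x,x')\big)_+dx\,dx'&\leq C\int_{B(y,4)}|{\Ric}|\\
&\leq CR(y)^{1/2}=o(1).
\end{aligned}
\end{equation}

Let $Q$ and $Q'$ be the images under $\Phi$ of the product balls centered at $(-\frac12-\tau,z)$ with radii $\tau$ and $\rho-4\tau$. Both lie in $B(y,1)$. In the collar $\nabla F=(1-R)\partial_t$, so the flow lines starting in $Q$ stay in the collar up to time $\frac12$. Hence, for $x\in Q$ and $x'\in Q'$,
\[
d(y,\varphi x)\leq2\tau+o(1),\qquad d(x,x')\leq\rho-3\tau+o(1).
\]
The volume of $Q$ is bounded below. By \eqref{distortion} there is thus a point $x\in Q$ such that $d(\varphi x,\varphi x')\leq d(x,x')+\tau/2$ for all $x'\in Q'$ outside a set of volume $o(1)$. For these $x'$ we have $\varphi x'\in B(y,\rho)$. Since $\varphi$ does not decrease volume,
\[
\vol B(y,\rho)\geq\vol Q'-o(1)\geq(1-\epsilon_0/2)\omega_n\rho^n-o(1).\qedhere
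\]
\end{proof}

\begin{prop}\label{prop}
Let $(N,g_N)$ be closed, connected and Ricci flat. There are $\eta_0,\beta>0$ such that every soliton with an $\eta_0$-good collar over $[-1,0]$ satisfies the conclusions of Theorem \ref{thm-neck} with $t_0=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix a small $\eta$ for which Lemmas \ref{lm-loj} and \ref{lm-beyond} hold. We shall choose $0<\eta_0<\eta_1<\eta$. Let $T\in(0,\infty]$ be the supremum of those $t$ for which $\Phi$ extends to an $\eta_1$-good collar over $[-1,t]$. In Steps 1--4, the constants $c,C,C_k$ depend only on $(N,g_N)$ and $k$, and not on $\eta_0,\eta_1,T$.

\vskip0.2cm
\textit{Step 1: control beyond $T$.}
By Lemmas \ref{lm-beyond} and \ref{lm-reg}, there is $c\in(0,\frac14)$ such that $B(y,4c)$ has bounded geometry whenever $y\in\Sigma_t$ and $0\leq t<T$. The diameter of $\Sigma_t$ is at most $C$. So \eqref{interior} and \eqref{harnack} give
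\begin{equation}\label{supinf}
\sup_{B(\Sigma_t,3c)}R\leq C\min_{\Sigma_t}R\leq C\eta_1 ,\qquad 0\leq t<T.
\end{equation}
For small $\eta_1$ the right-hand side is at most $\frac12$, so that $|\nabla F|^{-1}\leq\sqrt2$ on this neighborhood. Hence $\Phi$ extends to a collar over $[-1,T+c)$, with $\Sigma_{t+c}\subset B(\Sigma_t,2c)$. Since $|\nabla F|\leq1$, we also have
\begin{equation}\label{slab}
B(y,c)\subset\Phi([t-c,t+c]\times N)\qquad\text{for }y\in\Sigma_t,\ 0\leq t<T.
\end{equation}

\vskip0.2cm
\textit{Step 2: two fluxes.}
By Lemma \ref{lm-bound}, $\Sigma_0$ bounds a compact domain $\Omega_0$. Since $\int_{\Omega_0}\Delta F>0$, its outer normal is $\nu$. Thus $\Omega_0$ contains $\Phi([-1,0]\times N)$, and $F\leq0$ on $\Omega_0$ by the maximum principle. Consequently $\Omega_t:=\Omega_0\cup\Phi([0,t]\times N)$ is a compact domain with boundary $\Sigma_t$. For $0\leq t<T+c$ define
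\[
m(t)=\int_{\Sigma_t}R|\nabla F|,\qquad q(t)=-\int_{\Sigma_t}\partial_\nu R .
\]
We have $\dv(e^F\nabla R)=-2|{\Ric}|^2e^F$ and $\dv(R\nabla F)=R^2+\langle\nabla R,\nabla F\rangle$. The divergence theorem and the coarea formula give
\begin{equation}\label{flux}
q(t)=2\int_{\Omega_t}|{\Ric}|^2e^{F-t},\qquad m'(t)=-q(t)+\int_{\Sigma_t}\frac{R^2}{|\nabla F|}.
\end{equation}
In particular $e^tq$ is positive and increasing. Also $m'\leq m$, because $R\leq|\nabla F|^2$. By \eqref{interior}, \eqref{slab} and \eqref{flux},
\begin{equation}\label{ricq}
\sup_{\Sigma_t}|\nabla^k{\Ric}|\leq C_k\min\{1,q(t+c)^{1/2}\},\qquad0\leq t<T .
\end{equation}

\vskip0.2cm
\textit{Step 3: a differential inequality.}
Let $0\leq t<T$. By \eqref{id3} we have $|{\Rm}(\cdot,\nu)\nu|\leq C|\nabla{\Ric}|$. The Gauss equation and \eqref{ricq} then yield
\begin{equation}\label{gauss}
|{\Ric_{g_t}}|\leq C\big(|{\Ric}|+|\nabla{\Ric}|\big)\leq Cq(t+c)^{1/2}.
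\end{equation}
Next, $-2\Ric(\nu,\nu)=\partial_\nu R/|\nabla F|$ and $0\leq1-|\nabla F|\leq R$. So the traced Gauss equation reads
\[
R_{g_t}=R-2\Ric(\nu,\nu)+O(|{\Ric}|^2)=R|\nabla F|+\partial_\nu R+O(|{\Ric}|^2).
\]
We integrate this over $\Sigma_t$ and use $q(t)\leq e^cq(t+c)$, Lemma \ref{lm-loj} and \eqref{gauss}:
\[
m(t)\leq\int_NR_{g_t}dV_{g_t}+Cq(t+c)\leq Cq(t+c)^{1/(2-2\theta)}+Cq(t+c).
\]
Since $m(t)\leq C\eta_1\leq1$, it follows that
\begin{equation}\label{mq}
m(t)^{2-2\theta}\leq Cq(t+c).
\end{equation}
This also controls the last term in \eqref{flux}. Indeed, $m(t+c)\leq e^cm(t)$, and $\sup_{\Sigma_{t+c}}R\leq Cm(t)$ by \eqref{supinf}. Therefore
\[
\int_{\Sigma_{t+c}}\frac{R^2}{|\nabla F|}\leq Cm(t)^2\leq C\eta_1^{2\theta}q(t+c)\leq\tfrac12q(t+c),
\]
once $\eta_1$ is fixed small enough. We have proved that on $[c,T+c)$
\begin{equation}\label{ode}
m'\leq-\tfrac12q,\qquad m^{2-2\theta}\leq Cq,\qquad\text{and hence}\qquad q^{1/2}\leq-C(m^\theta)' .
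\end{equation}

\vskip0.2cm
\textit{Step 4: $T=\infty$.}
By \eqref{collar} and $\Hess F=\Ric$, every iterated derivative of $R$ or of $\partial_tg_t$ with respect to $\partial_t$ and $\nabla^{g_t}$ is a sum of contractions of $\nabla F$, powers of $|\nabla F|^{-1}$, and at least one factor $\nabla^j\Ric$. The $\mathcal C^3$-norms defined by $g_t$ and $g_N$ are uniformly equivalent for $t<T$. So \eqref{ricq} and \eqref{ode} give
\[
\|g_t-g_0\|_{\mathcal C^3(g_N)}\leq C\int_c^{T+c}q^{1/2}\leq Cm(c)^\theta\leq C\eta_0^\theta .
\]
Moreover $\sup_{\Sigma_t}R\leq Cm(t)\leq Cm(0)\leq C\eta_0$. If $\eta_0$ is small, the collar is thus $\frac12\eta_1$-good over $[-1,T)$. Since it is defined over $[-1,T+c)$, a finite $T$ would not be maximal.

\vskip0.2cm
\textit{Step 5: conclusion.}
The set $\bigcup_t\Omega_t$ is open. It is also closed, since any subset of it on which $F$ is bounded lies in one $\Omega_t$. So it equals $M$, and $\Omega_t=\{F\leq t\}$.

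By \eqref{ode} we have $m'\leq-C^{-1}m^{2-2\theta}$. Hence $m=O(t^{-1-2\beta})$, where $\beta:=\theta/(1-2\theta)$. Furthermore,
\begin{equation}\label{tail}
\int_{\{F\geq t\}}|{\Ric}|\leq C\int_{t+c}^\infty q^{1/2}\leq Cm(t)^\theta .
\end{equation}
Together with $\sup_{\Sigma_t}R\leq Cm(t)$, this proves \eqref{poly} with $F$ in place of $r$. The flow lines from $\Sigma_0$ to $\Sigma_t$ have length $\int_0^t(1-R)^{-1/2}\leq t+C$, while $F\leq F(p)+r$. So $F-r$ is bounded. Step 1 bounds $\Rm$, and (a) is proved.

Put $E(t)=\int_{\{|F-t|\leq c\}}|{\Ric}|$. By \eqref{interior} and the first sentence of Step 4, the tensors $R$ and $\partial_tg_t$ and all their derivatives with respect to $\partial_t$ and $\nabla^{g_t}$ are $O(E(t))$. If $g_t$ is bounded in $\mathcal C^{k-1}(g_N)$, changing connections gives
\[
\|\partial_tg_t\|_{\mathcal C^k(g_N)}\leq C_kE(t)\big(1+\|g_t\|_{\mathcal C^k(g_N)}\big).
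\]
Since $E$ is integrable, Gronwall's lemma and induction bound $g_t$ in every $\mathcal C^k(g_N)$. Hence $g_t$ converges smoothly to a metric $g_\infty$, which is Ricci flat by the first inequality in \eqref{gauss}. Finally, \eqref{rate} follows from \eqref{collar} and $E(t)+\int_t^\infty E\leq C\int_{\{F\geq t-1\}}|{\Ric}|$.
\end{proof}

\section{Proof of Theorems \ref{thm-neck} and \ref{thm-exp}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-neck}]
The conclusions are unaffected by adding a constant to $F$. Take $\beta$ from Proposition \ref{prop} if $g_N$ is Ricci flat, and $\beta=1$ otherwise. If no $\epsilon$ works, there are solitons $(M_i,g_i,f_i)$ violating the conclusions, and points $x_i$ with $F_i(x_i)=0$, such that $(M_i,g_i,x_i)\to\R\times N$ in the pointed Gromov--Hausdorff sense.

By Lemma \ref{lm-reg}, a subsequence converges smoothly, and $F_i$ converges smoothly to a function $F_\infty$ with $\Hess F_\infty=\Ric$ and $R+|\nabla F_\infty|^2=1$. On each slice $\{t\}\times N$ we have $\Delta_NF_\infty=R\geq0$. Hence $R=0$ and $F_\infty$ is constant on slices. By \eqref{id2}, $g_N$ is Ricci flat. After a reflection, $F_\infty=t$. By the implicit function theorem and the smooth dependence of flows on vector fields, $M_i$ contains an $\eta_0$-good collar over $[-1,0]$ for large $i$. This contradicts Proposition \ref{prop}.
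\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
We first check that $\lambda\leq0$ on a $\mathcal C^\infty$-neighborhood of $g_\infty$. For $n=3$ this follows from Gauss--Bonnet. For $n\geq4$, suppose $\gamma_i\to g_\infty$ and $\lambda(\gamma_i)>0$. Then the conformal Laplacians $-4\frac{n-2}{n-3}\Delta_{\gamma_i}+R_{\gamma_i}$ are positive. Their first eigenfunctions $w_i$, normalized to have average $1$, tend smoothly to $1$. So the metrics $w_i^{4/(n-3)}\gamma_i$ have positive scalar curvature and converge to $g_\infty$, contrary to the hypothesis.

In particular $\lambda(g_t)\leq0$ for large $t$, and \eqref{mq} then holds with $\theta=\frac12$. By \eqref{ode}, $m$ decays exponentially. By \eqref{tail} and \eqref{rate}, there is $\delta>0$ such that $\Phi^*g-\bar g$ and $U:=\Phi^*\Ric$ are $O(e^{-\delta t})$. In this proof such bounds include all derivatives.

Regard $U$ as a $t$-dependent section of $\mathrm{Sym}^2(\R\,dt\oplus T^*N)$ over $N$. By \eqref{id2},
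\begin{equation}\label{linear}
\partial_t^2U+\partial_tU-\mathcal AU=W,\qquad\mathcal A:=-\Delta_{g_\infty}-2\Rm_{\bar g},
\end{equation}
where $W=O(e^{-(\alpha+\delta)t})$ whenever $U=O(e^{-\alpha t})$.

We claim that $\mathcal A\geq0$. On the components involving $dt$ it equals $\nabla^*\nabla$, and on $\mathrm{Sym}^2T^*N$ it equals $-\Delta_L$. The trace and the divergence intertwine $\Delta_L$ with the rough Laplacian. So an eigentensor $\psi$ of $\Delta_L$ with positive eigenvalue would be trace-free and divergence-free. The second variation of $\lambda$ in such a direction is a positive multiple of $\int\langle\psi,\Delta_L\psi\rangle$ by \cite{CHI04}. This contradicts the local maximality of $\lambda$ at $g_\infty$, and proves the claim.

Let $\psi_j$ be an orthonormal eigenbasis of $\mathcal A$ with eigenvalues $\sigma_j\geq0$. Put $\mu_j=\frac12+(\frac14+\sigma_j)^{1/2}\geq1$, so that
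\[
z^2+z-\sigma_j=(z+\mu_j)(z+1-\mu_j).
\]
Suppose $U=O(e^{-\alpha t})$ with $\alpha>0$, and choose $\alpha'\in(\alpha+\delta/2,\alpha+\delta)$ different from all $\mu_j$. On the line $\operatorname{Re}z=-\alpha'$ the polynomials above are bounded away from zero, uniformly in $j$. Extend $W$ by zero to $\R\times N$. The Fourier transform in $t$ then gives a solution $V$ of \eqref{linear} with $e^{\alpha't}V\in\mathcal L^2$. For $t>t_0$, the difference $U-V$ is a square integrable solution of the homogeneous equation, so it equals $\sum_jc_je^{-\mu_jt}\psi_j$. By interior estimates,
\[
U=\sum_{\mu_j<\alpha'}c_je^{-\mu_jt}\psi_j+O(e^{-\alpha't}).
\]
The sum is empty as long as $\alpha'<1$. After finitely many repetitions we obtain $U=e^{-t}U_0+O(e^{-(1+\delta)t})$ with $\mathcal AU_0=0$ and a new $\delta\in(0,1)$.

The function $\tr U_0$ is harmonic on $N$, hence equal to a constant $2a$. Thus $R=2ae^{-t}+O(e^{-(1+\delta)t})$. The identity $\Ric(\nabla F)=-\frac12\nabla R$ gives $U_0(\partial_t,\cdot)=a\,dt$. So $U_0=a\,dt^2+\kappa$ with $\tr\kappa=a$ and $\Delta_L\kappa=0$. Integrating \eqref{collar} completes the proof of \eqref{expansion}. By \eqref{flux},
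\[
2\int_M|{\Ric}|^2e^F=\lim_{t\to\infty}e^tq(t)=2a\vol(N,g_\infty).
\]

Finally, suppose the universal cover of $(N,g_\infty)$ has a nonzero parallel spinor. Since $\lambda$ is unchanged under finite covers, we may pass to a finite cover which is spin and has such a spinor. There $\Delta_L\leq0$ by \cite{DWW05}, and all infinitesimal Ricci flat deformations are integrable by \cite{AKWW19}. These two properties imply $\lambda\leq0$ on a $\mathcal C^{2,\alpha}$-neighborhood \cite[Theorem A]{Ha12}, so no nearby metric has positive scalar curvature. If $n\leq4$, then $g_\infty$ is flat and this applies.
\end{proof}

The next two proofs use a simple observation. Suppose $R\to0$ at infinity, so that $K:=\{R\geq\frac12\}$ is compact. If $F$ is bounded below, the backward flow line from any point $x$ reaches $K$ within length $\sqrt2(F(x)-\inf F)$. Thus
\begin{equation}\label{obs}
R\to0\ \text{ and }\ \inf F>-\infty\quad\Longrightarrow\quad\textbf{(A0)}.
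\end{equation}

\begin{proof}[Proof of Corollary \ref{cl-equiv}]
$(1)\Rightarrow(2)$. This is the argument of \cite{Hs26}. Let $b(t)=\max_{\{F=t\}}|{\Ric}|$. There are arbitrarily large $t_1$ for which $b(t_1)+\int_{t_1}^\infty b$ is arbitrarily small. Along the flow of $\nabla F/|\nabla F|^2$ we have $|dR/dt|\leq2b$. So the flow lines from $\{F=t_1\}$ exist for all later times and sweep out $\{F\geq t_1\}$. By \eqref{collar}, $g$ is there as close as we wish in $\mathcal C^0$ to the smooth product $dt^2+g_{t_1}$. Hence the volume growth is linear, and Lemma \ref{lm-reg} applies at every point with a uniform $\rho$.

\vskip0.2cm
$(2)\Rightarrow(3)$. Testing $\Delta F=R$ with a cut-off function gives $\int_{B(p,\rho/2)}R\leq2\rho^{-1}\vol B(p,\rho)$.

\vskip0.2cm
$(3)\Rightarrow(4)$. First, $\Rm$ is bounded, by a blow-up argument as in \cite{A90}. Otherwise, point selection gives points $y_i$ with $Q_i=|{\Rm}|(y_i)\to\infty$ and $|{\Rm}|\leq4Q_i$ on $B(y_i,iQ_i^{-1/2})$. By Lemma \ref{lm-reg}, $(M,Q_ig,y_i)$ subconverges smoothly to a non-flat manifold in which every geodesic is a line. The limit of $F-F(y_i)$ is constant, so this manifold is Ricci flat. This contradicts the Cheeger--Gromoll splitting theorem.

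So $M$ has bounded geometry. By \eqref{interior} and \eqref{harnack}, $R+|{\Ric}|^2\leq CR(x)$ on $B(x,1)$. The interior gradient estimate for \eqref{id2} gives $|\nabla R|\leq CR$, and therefore $R(x)\leq C\int_{B(x,1)}R$. Consequently $R\to0$, the functions $|\nabla R|$ and $|{\Ric}|^2$ are integrable, and $\hat b(t):=\sup_{\{F=t\}}R$ is integrable in $t$.

Suppose $F$ is unbounded below. Choose a value $t_1$ of $F$ such that $F\geq t_1$ on $K$. For $t<t_1$ define $m$ and $q$ as before, now on the possibly noncompact level sets $\{F=t\}$. Both are integrable on $(-\infty,t_1)$. For $\psi\in\mathcal C_c^\infty(-\infty,t_1)$, the fields $\psi(F)e^F\nabla R$ and $\psi(F)R\nabla F$ and their divergences are integrable, so these divergences have integral zero. Hence, as distributions,
\[
(e^tq)'\geq0,\qquad m'=-q+\int_{\{F=t\}}\frac{R^2}{|\nabla F|}\leq-q+2\hat bm .
\]
If $q$ were negative on a set of positive measure, $|q|$ would grow exponentially as $t\to-\infty$. So $q\geq0$, and $m(s)\geq m(t)\exp(-2\int\hat b)$ for $s<t<t_1$. Since $m$ is positive almost everywhere, this contradicts its integrability.

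By \eqref{obs}, \textbf{(A0)} holds. For large $t$, the divergence theorem bounds the area of $\{F=t\}$ by $\sqrt2\int_MR$. Take any $x_i\to\infty$. A subsequence of $(M,g,x_i)$ converges smoothly to a Ricci flat manifold on which $\lim(F-F(x_i))$ has parallel unit gradient. So the limit splits as $\R\times N$. Here $N$ has finite volume and positive injectivity radius, so it is closed.

\vskip0.2cm
Finally, $(4)\Rightarrow(5)$ is Theorem \ref{thm-neck}, and $(5)\Rightarrow(1)$ follows from \eqref{poly} and \eqref{interior}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cl-proper}]
Suppose $F$ is unbounded below. Start the backward flow of $\nabla F/|\nabla F|^2$ at a point where $F$ is smaller than all its values on $K$. The flow line never meets $K$, and $t=F$ decreases to $-\infty$ along it. Since $r\geq|t|-C$ and $n\geq3$, $R$ is integrable in $t$ along this line. So its length up to level $t$ is at most $|t|+C$, which gives $r+F\leq C$ on it. Lemma \ref{lm-harnack} now yields $R\geq C^{-1}r^{1-n}$ on the line, a contradiction. By \eqref{obs}, \textbf{(A0)} holds. The last statement follows from Corollary \ref{cl-equiv}.
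\end{proof}

\section{Proof of Theorem \ref{thm-rigid}}\label{sec-rigid}

In this section $\Ric\geq0$. Then $F$ is convex and $|{\Ric}|\leq R$. By \eqref{id1}, $R$ is non-increasing along $\varphi_s$ and $|\nabla\log R|\leq2$.

\begin{lm}\label{lm-decay}
Under either hypothesis of Theorem \ref{thm-rigid}, we have $F\geq C^{-1}r-C$ and $\limsup_{r\to\infty}FR<\frac12$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-decay}]
A convex function whose set of minima is compact and nonempty grows at least linearly. Suppose first that $\limsup rR<\frac12$. The backward flow line from $x$ stays in the compact set $\{R\geq R(x)\}$, so $F$ has a critical point. The set of minima of $F$ is then the nonempty compact set $\{R=1\}$. Since $F\leq F(p)+r$, the lemma follows in this case.

Now suppose $I:=\int_MR<\infty$, and put $A(t)=\int_{\{F=t\}}|\nabla F|$. The Jacobian $J$ of $\varphi_s$ at $x$ satisfies $\partial_sJ=RJ$, and $J\leq e^{sR(x)}$ for $s\leq0$. So $\int_{-\infty}^0RJ\,ds=1$. Hence the integral of $R$ over the backward flow-out of the regular part of $\{F=t\}$ equals $A(t)$. Using \eqref{normal} and the coarea formula, we get
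\begin{equation}\label{slabvol}
A(t)\leq\int_{\{F<t\}}R,\qquad\vol\{t_1\leq F\leq t_2\}\leq I+\int_{t_1}^{t_2}A .
\end{equation}

We also use the Calabi--Yau volume estimate. Let $d(x,y)=\ell\geq2$, and let $W(x,y)$ be the union of all minimizing geodesics from $y$ to points of $B(x,1)$. Bishop--Gromov comparison in polar coordinates at $y$ gives
\begin{equation}\label{CY}
\vol W(x,y)\geq c(n)\,\ell\vol B(x,1).
\end{equation}

Fix any $t_2\geq F(p)+1$, and let $F(y)\leq t_2$ and $d(p,y)=\ell\geq2$. By convexity, $F(p)-2\ell-1\leq F\leq t_2$ on $W(p,y)$. Since $A(t)\to0$ as $t\to-\infty$, \eqref{slabvol} bounds $\vol W(p,y)$ by a quantity that is $o(\ell)$. So \eqref{CY} bounds $\ell$. The sublevel sets of $F$ are therefore compact, and $F\geq C^{-1}r-C$.

Normalize $\min F=0$. Then $\{F\geq1\}$ is the image of a collar $\Phi$ with cross-section $\Sigma_1$, which is connected by Lemma \ref{lm-bound}. On this set $|\nabla F|$ is bounded below. So the metrics $g_t$ on $\Sigma_1$ have bounded volume by \eqref{slabvol}. They are non-decreasing by \eqref{collar}. Hence $j_t:=dV_{g_t}/dV_{g_1}$ satisfies $j_t\geq1$ and $g_t\leq j_t^2g_1$. The segment inequality on the fixed closed manifold $(\Sigma_1,g_1)$ gives
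\[
\iint d_{g_t}(z,z')\,dV_{g_1}(z)\,dV_{g_1}(z')\leq C\int j_t\,dV_{g_1}\leq C .
\]
So for each $t\geq2$ there is a $g_t$-ball $B_t\subset\Sigma_1$ of radius $C$ which carries half of the $g_1$-volume. The set $\Phi([t-1,t]\times B_t)$ has bounded diameter and volume bounded below. By Bishop--Gromov, there are points $x_t\in\Sigma_t$ with $\vol B(x_t,1)\geq v>0$.

Fix $\ell\geq2$ with $c(n)\ell v>5I$. Since $|\nabla\log R|\leq2$,
\begin{equation}\label{meanR}
\sup_{B(x_t,3\ell)}R\leq C\int_{\{|F-t|\leq1\}}R ,
\end{equation}
which tends to zero as $t\to\infty$. Suppose $y\in\Sigma_t$ and $d(x_t,y)=\ell$. The geodesics forming $W(x_t,y)$ lie in $B(x_t,3\ell)$ and have endpoints in $\{|F-t|\leq1\}$, and $0\leq F''\leq R$ along them. For large $t$ they therefore lie in $\{|F-t|\leq2\}$. This set has volume at most $5I$ by \eqref{slabvol}, contradicting \eqref{CY}. As $\Sigma_t$ is connected, we conclude that $\Sigma_t\subset B(x_t,\ell)$ for large $t$. By \eqref{meanR}, the non-increasing function $\max_{\Sigma_t}R$ is integrable, hence $o(1/t)$.
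\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Normalize $\min F=0$, and put
\[
S=\{F=0\}=\{\nabla F=0\}=\{R=1\},\qquad u=Re^F .
\]
The set $S$ is compact, and $u=1$ on $S$. We shall show that $u\equiv1$, as on the cigar.

\vskip0.2cm
\textit{Step 1: $u$ is bounded.}
This is a barrier argument of the kind used in \cite{C19a}. The operator $\mathcal P=L+2R$ satisfies $\mathcal PR\geq0$, and $L\chi(F)=\chi'+(1-R)\chi''$ for any function $\chi$. By Lemma \ref{lm-decay} there are $0<\alpha<\alpha_1<1$ with $2R\leq\alpha/F$ near infinity. For every $k>\alpha$ and large $F$,
\[
\mathcal PF^{-k}\leq F^{-k-1}\big(\alpha-k+k(k+1)/F\big)<0 .
\]
Let $w$ be a positive function with $\mathcal Pw\leq0$ near infinity. For large $t_1$ and any $C>0$, the quotient $(R-Cw)/F^{-\alpha_1}$ has no positive interior maximum on $\{F\geq t_1\}$, and its upper limit at infinity is at most $0$. Choosing $C$ to make it negative on $\{F=t_1\}$, we get $R\leq Cw$. We take first $w=F^{-3}$. With the resulting bound on $R$, the function $w=e^{-F}(1-F^{-1})$ satisfies
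\[
\mathcal Pw=e^{-F}\big(-F^{-2}+O(F^{-3})\big)<0
\]
near infinity. Hence $R\leq Ce^{-F}$.

\vskip0.2cm
\textit{Step 2: a differential inequality.}
By \eqref{id1} and \eqref{id2},
\[
Y:=e^{-F}\nabla u=(R-2\Ric)(\nabla F),\qquad\dv Y=R^2-2|{\Ric}|^2 .
\]
This identity also underlies \cite{MSW19,C19b}. Let $\mu$ be the largest eigenvalue of $\Ric$, and let $\sigma=(2\mu-R)_+$. We claim that
\begin{equation}\label{key}
\dv Y\geq-\sigma^2,\qquad\sigma|\nabla F|\leq|Y| .
\end{equation}
If $\mu\leq R/2$, then $|{\Ric}|^2\leq\mu R\leq R^2/2$ and the claim holds. If $\mu>R/2$, then
\[
2|{\Ric}|^2\leq2\mu^2+2(R-\mu)^2=R^2+\sigma^2 .
\]
Moreover, the other eigenvalues of $\Ric$ are at most $R-\mu$. So every eigenvalue of $R-2\Ric$ has absolute value at least $\sigma$. This proves \eqref{key}.

\vskip0.2cm
\textit{Step 3: $u\leq1$.}
Let $k>1$. On $\{u>k\}$ we have $F>\log k$, so $|\nabla F|^{-2}\leq\Lambda$ there for some constant $\Lambda$. By \eqref{key}, $\dv Y\geq-\Lambda|Y|^2\geq-\Lambda e^{-F}|\nabla u|^2$ on this set. Hence $v=(e^{\Lambda u}-e^{\Lambda k})_+$ satisfies $\dv(e^{-F}\nabla v)\geq0$ where it is positive. For any cut-off function $\chi$, testing with $\chi^2v$ gives
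\[
\int\chi^2|\nabla v|^2e^{-F}\leq4\int v^2|\nabla\chi|^2e^{-F}.
\]
The function $v$ is bounded by Step 1. Also $\int e^{-F}<\infty$ by Lemma \ref{lm-decay} and volume comparison. Letting $\chi\to1$, we find that $v$ is constant. It vanishes on $S$, so $u\leq k$. Therefore $u\leq1$, that is,
\begin{equation}\label{PL}
|\nabla F|^2\geq1-e^{-F}.
\end{equation}

\vskip0.2cm
\textit{Step 4: $\sigma=0$ on $S$.}
Let $\xi$ be an eigenvalue of $\Ric=\Hess F$ at a point of $S$. Expanding \eqref{PL} along the geodesic in a corresponding eigendirection gives $\xi^2\geq\xi/2$. The eigenvalues are nonnegative with sum $1$. So they are either $(\frac12,\frac12,0,\dots,0)$ or $(1,0,\dots,0)$. The set $S_1$ of points of the second kind is open and closed in $S$.

Near a point of $S_1$, the Morse lemma with parameters gives coordinates $(x,y)\in\R\times\R^{n-1}$ in which $F=x^2+G(y)$, where $G\geq0$, $G(0)=0$ and $D^2G(0)=0$. Restricting \eqref{PL} to $x=0$ gives $|DG|^2\geq C^{-1}G$. On the other hand, for any $\delta>0$ we have $|D^2G|\leq\delta$ near $0$. For small $y$ it follows that $|DG(y)|\leq\delta|y|$ and
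\[
0\leq G\big(y-\delta^{-1}DG(y)\big)\leq G(y)-\frac{|DG(y)|^2}{2\delta}.
\]
Taking $2\delta<C^{-1}$ shows that $G=0$ near $0$. So $S_1$ is a closed embedded hypersurface. By Lemma \ref{lm-bound}, a component of it would bound a compact domain $\Omega$. Then $\int_\Omega R=\int_\Omega\Delta F=0$, since $\nabla F=0$ on $\partial\Omega$. This is impossible, so $S_1$ is empty.

\vskip0.2cm
\textit{Step 5: $u\equiv1$.}
On $\{0<F\leq1\}$, \eqref{PL} gives $|\nabla\sqrt F|\geq C^{-1}$. Following backward flow lines, we get $d(\cdot,S)\leq C\sqrt F\leq C|\nabla F|$ there. The function $\sigma$ is bounded and locally Lipschitz, and it vanishes on $S$. Hence $\sigma\leq C|\nabla F|$ on $M$. Now \eqref{key} gives $\dv Y\geq-C|Y|$, or equivalently
\[
\Delta u-\langle\nabla F,\nabla u\rangle+C|\nabla u|\geq0\qquad\text{on }M.
\]
Since $u$ attains its maximum on $S$, the strong maximum principle gives $u\equiv1$.

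\vskip0.2cm
\textit{Step 6: splitting.}
We now have $R=e^{-F}$, $Y=0$ and $2|{\Ric}|^2=R^2$. By \eqref{key} and Step 4, $\sigma\equiv0$. So the eigenvalues of $\Ric$ lie in $[0,R/2]$, and $2|{\Ric}|^2=R^2$ forces each to be $0$ or $R/2$. Thus $\Ric=\frac R2\Pi$, where $\Pi$ is a smooth field of orthogonal projections of rank two. Off $S$, its image has an orthonormal basis $\nu,e$, because $Y=0$.

Since $\Pi(\nabla\Pi)\Pi=0$, \eqref{id3} gives the sectional curvature of this plane:
\[
|\nabla F|\sec(e,\nu)=(\nabla_e\Ric)(\nu,e)-(\nabla_\nu\Ric)(e,e)=-\tfrac12\partial_\nu R=\tfrac12R|\nabla F| .
\]
Let $\Pi^\perp=\mathrm{Id}-\Pi$. Then $\langle\Pi,\Pi^\perp\rangle=0$, $\langle\nabla\Pi,\Pi^\perp\rangle=0$ and $\langle\Delta\Pi,\Pi^\perp\rangle=|\nabla\Pi|^2$. Pairing the second equation in \eqref{id2} with $\Pi^\perp$, we obtain
\begin{align*}
\tfrac12R|\nabla\Pi|^2&=-R\langle\Rm(\Pi),\Pi^\perp\rangle\\
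&=-R\big(\Ric(\nu,\nu)+\Ric(e,e)-2\sec(e,\nu)\big)=0 .
\end{align*}
The set $S$ has empty interior because $\Delta F>0$. So $\Pi$ is parallel on $M$.

By de Rham's theorem, the universal cover of $M$ is the product of a positively curved surface and a simply connected Ricci flat manifold $Z$. The function $F=-\log R$ depends only on the surface factor. This factor is thus a complete steady soliton whose curvature is positive and attains its maximum, so it is the cigar \cite{H95}. Finally, the preimage of the compact set $S=\{R=1\}$ is $\{\text{tip}\}\times Z$. Hence $Z$ is the universal cover of the closed Ricci flat manifold $S$.
\end{proof}

\end{document}
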